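\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{\textbf{Conjecture}}

\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title{The Strong Taylor Conjecture and the $\mathrm{SOP}_n$ Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every NSOP$_1$ graph of chromatic number greater than $\beth_2(\aleph_0)$ contains all finite subgraphs of some shift graph. By theorems of Mutchnik and Chernikov, this covers all NSOP$_3$ graphs. In contrast, we construct an NSOP$_5$ theory of graphs for which no lower bound on the chromatic number suffices. The main new ingredients are an independence theorem for Kim-independence over two bases at once, and a duplication argument for directed graphs which takes the place of base monotonicity.
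\end{abstract}

\maketitle

\section{Introduction}
Write $\chi(G)$ for the chromatic number of a graph $G=(V,E)$. A basic problem about infinite graphs is to determine which finite subgraphs are forced by a large value of $\chi(G)$. The standard examples are the shift graphs $\Sh_n(\kappa)$, whose vertices are the increasing $n$-tuples from $\kappa$, with $(\alpha_0,\dots,\alpha_{n-1})$ joined to $(\alpha_1,\dots,\alpha_n)$ whenever $\alpha_0<\dots<\alpha_n$. Taylor \cite{Tay70} and Erd\H{o}s, Hajnal and Shelah \cite{EHS} suggested that these examples are unavoidable.

\begin{conjecture}[Strong Taylor conjecture]
Every uncountably chromatic graph contains all finite subgraphs of $\Sh_n(\omega)$, for some $n$.
\end{conjecture}

A graph satisfying this conclusion has elementary extensions of arbitrarily large chromatic number. Taylor \cite{Tay71} asked how large $\chi(G)$ must be to guarantee this weaker property; see \cite{KS} for consistency results. The conjecture itself was disproved by Hajnal and Komj\'ath \cite{HK}.

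Halevi, Kaplan and Shelah showed that it can be recovered under model theoretic assumptions. They proved it for $\omega$-stable graphs and for superstable graphs with $\chi(G)>2^{\aleph_0}$ in \cite{HKS1}, and for stable graphs with $\chi(G)>\beth_2(\aleph_0)$ in \cite{HKS2}. In \cite{HKS1} they asked what happens under other tameness assumptions, such as simplicity. They later showed \cite{HKS3} that a graph with a simple theory has arbitrarily large finite cliques if $|G|\leq 2^\mu$ and $\chi(G)>\mu$ for some infinite $\mu$.

Here we remove the restriction on the cardinality and go well beyond simplicity. Recall the hierarchy of \cite{Sh500,DS}:
\[
\text{stable}\subset\text{simple}\subset \mathrm{NSOP}_1\subseteq\mathrm{NSOP}_2\subseteq\mathrm{NSOP}_3\subset\mathrm{NSOP}_4\subset\mathrm{NSOP}_5\subset\cdots
\]
A graph is said to have one of these properties if its complete theory does.

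\begin{theorem*}[Theorem \ref{T:main}]
Let $G$ be an NSOP$_1$ graph with $\chi(G)>\beth_2(\aleph_0)$. Then there is $n$ such that every finite subgraph of $\Sh_n(\omega)$ embeds in $G$. If $|G|<\beth_\omega(\aleph_0)$, it suffices that $\chi(G)>2^{\aleph_0}$.
\end{theorem*}

This applies to every graph interpretable in a simple structure, such as a pseudofinite field or a model of ACFA. It also applies to graphs interpretable in $\omega$-free PAC fields or in vector spaces with a generic bilinear form over an algebraically closed field \cite{CR}. Mutchnik \cite{Mut} proved that $\mathrm{NSOP}_1=\mathrm{NSOP}_2$, and a recent preprint of Chernikov \cite{Che} shows that $\mathrm{NSOP}_2=\mathrm{NSOP}_3$. So the theorem holds for NSOP$_3$ graphs. Two steps further up it fails at every cardinal.

\begin{theorem*}[Theorem \ref{T:example}]
There is a complete NSOP$_5$ theory of graphs which has models of arbitrarily large chromatic number, and such that for no $n$ do its models contain all finite subgraphs of $\Sh_n(\omega)$.
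\end{theorem*}

Thus NSOP$_4$ is the only level of the hierarchy left undecided. We do not know whether $\beth_2(\aleph_0)$ can be lowered to $2^{\aleph_0}$ for all NSOP$_1$ graphs, and we do not settle Taylor's question for arbitrary graphs.

The proof in \cite{HKS2} represents a saturated model as an infinitary EM-model, so that adjacency is decided by order types. It is shown there that such representations characterize stability, so we need another approach. We use the chromatic number only to find one edge whose endpoints have Skolem hulls overlapping in a pattern of finite depth. We then assemble a shift graph from copies of this edge.

The difficulty is that each amalgamation requires independence statements about the earlier ones. Kim-independence lacks base monotonicity, so these statements cannot simply be carried along. We therefore build into the construction only the independence of ``sibling'' copies, but we do so for a whole class of directed graphs. This class is closed under duplicating everything reachable from a vertex. Ramsey's theorem, applied to the duplicates, then yields the stronger independence needed for the next step.

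Section \ref{S:hulls} proves that Skolem hulls are Kim-independent over their intersection, and finds the edge. Section \ref{S:two} contains the independence theorem over two bases. The construction is carried out in Section \ref{S:real}, and Section \ref{S:conclusion} deduces the first theorem. Section \ref{S:example}, which can be read on its own, proves the second.

\section{Preliminaries}
We work in a monster model $\U$ of a complete countable theory $T$. Models are small elementary substructures of $\U$, and tuples may be infinite. We identify an elementary map with the tuple of its values, and with its image when it occurs as a base.

\subsection{Kim-independence}
Let $M$ be a model. A formula $\varphi(x,b)$ \emph{Kim-divides} over $M$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for some Morley sequence $\langle b_i:i<\omega\rangle$ over $M$ of a global $M$-invariant extension of $\tp(b/M)$. We write $a\ind_M b$ if no formula in $\tp(a/Mb)$ Kim-divides over $M$. This relation is invariant and monotone, has finite character, and holds when $\tp(a/Mb)$ is finitely satisfiable in $M$. A sequence $\langle b_i\rangle$ is \emph{independent over $M$} if $b_i\ind_M b_{<i}$ for all $i$.

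We use NSOP$_1$ only through the following results of Kaplan and Ramsey.

\begin{fact}[\cite{KR20,KR21}]\label{F:kim}
Assume that $T$ is NSOP$_1$ and let $M\prec N$ be models.
\begin{enumerate}
\item (Symmetry) $a\ind_M b$ if and only if $b\ind_M a$.
\item (Extension) If $a\ind_M b$, then for every $c$ there is $a'\equiv_{Mb}a$ with $a'\ind_M bc$.
\item (Independence theorem) If $c_0\equiv_M c_1$, $c_0\ind_M a$, $c_1\ind_M b$ and $a\ind_M b$, then there is $c\ind_M ab$ with $c\equiv_{Ma}c_0$ and $c\equiv_{Mb}c_1$.
\item (Transitivity) If $a\ind_M N$ and $a\ind_N b$, then $a\ind_M Nb$.
\item (Witnessing) Let $\langle b_i:i<\omega\rangle$ be indiscernible and independent over $M$. Then $\varphi(x,b_0)$ Kim-divides over $M$ if and only if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent. In particular, if the sequence is $Ma$-indiscernible, then $a\ind_M b_0$.
\item \cite[Lemma 3.2]{KR21} If $b\ind_M N$ and $c\ind_M N$, then there is $c'\equiv_N c$ with $bc'\ind_M N$ and $b\ind_N c'$.
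\end{enumerate}
\end{fact}

\begin{remark}\label{R:closed}
Once $\tp(bM)$ is fixed, the condition $a\ind_M b$ is expressed by a partial type in the variables for $a$, $b$ and $M$. Such conditions therefore survive applications of compactness and the extraction of indiscernibles.
\end{remark}

We also need continuity in the base. This is known \cite{KRS}, and we include the short proof.

\begin{lemma}\label{L:cont}
Assume that $T$ is NSOP$_1$. Let $C$ be the union of a chain of models $C_\alpha$. If $a\ind_{C_\alpha}b$ for all $\alpha$, then $a\ind_C b$.
\end{lemma}
\begin{proof}
Let $\varphi(x,b)\in\tp(a/Cb)$. Consider the partial type saying that
\begin{itemize}
\item $\langle b_i:i<\omega\rangle$ is a $C$-indiscernible sequence in $\tp(b/C)$;
\item $\{\varphi(x,b_i):i<\omega\}$ is consistent;
\item $\neg\psi(b_{<i},b_i)$ holds whenever $\psi$ is over $C$ and $\psi(\bar z,b)$ has no solution in $C$.
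\end{itemize}
A finite part of it is over some $C_\alpha$. By witnessing, that part is satisfied by an initial segment of a coheir sequence in $\tp(b/C_\alpha)$, listed backwards. A realization of the whole type has $\tp(b_{<i}/Cb_i)$ finitely satisfiable in $C$, so it is independent over $C$. By witnessing again, $\varphi(x,b)$ does not Kim-divide over $C$.
\end{proof}

For $n\geq3$, the theory $T$ is \emph{NSOP$_n$} if the following holds for every formula $\varphi(x,y)$. If there are $a_i$, $i<\omega$, with $\varphi(a_i,a_j)$ for all $i<j$, then there are $b_i$, $i\in\mathbb Z/n\mathbb Z$, with $\varphi(b_i,b_{i+1})$ for all $i$.

\subsection{Graph theory}
Subgraphs need not be induced, and a homomorphism is a map sending edges to edges. The graph $\Sh_n(A)$ is defined as above for any linear order $A$.

\begin{fact}[\cite{EH}; see {\cite[Fact 2.6]{HKS1}}]\label{F:shift}
Let $m\geq1$ and let $\kappa$ be infinite. If $|A|\leq\beth_m(\kappa)$, then $\chi(\Sh_{m+1}(A))\leq\kappa$. On the other hand, $\chi(\Sh_{m+1}(\beth_m(\kappa)^+))>\kappa$.
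\end{fact}

\begin{fact}[{\cite[Proposition 3.2]{HKS1}}]\label{F:hom}
If there is a homomorphism $\Sh_m(\omega)\to G$, then for some $n\leq m$ every finite subgraph of $\Sh_n(\omega)$ embeds in $G$.
\end{fact}

In a digraph, paths are always directed. The \emph{length} of a path is its number of edges.

\section{Skolem hulls and NSOP$_1$}\label{S:hulls}
Until the end of Section \ref{S:conclusion}, $T$ is NSOP$_1$. Given a model $M$, fix a large regular cardinal $\theta$ and a well-order $<^*$ of $H(\theta)$, and put $\mathfrak H=(H(\theta),\in,<^*,M)$. This structure has definable Skolem functions, which we call \emph{terms}. In particular, an intersection of elementary substructures of $\mathfrak H$ is elementary.

For simple theories, a version of the next proposition was proved in \cite[Section 3]{HKS3}, using base monotonicity.

\begin{proposition}\label{P:hulls}
If $P,Q\prec\mathfrak H$, then $P\cap M\ind_{P\cap Q\cap M}Q\cap M$.
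\end{proposition}
\begin{proof}
We show, by induction on $|N|$, that $P\cap N\ind_{P\cap Q\cap N}Q\cap N$ for every $N\prec M$ with $N\in P\cap Q$. If $N$ is countable, then $N\subseteq P\cap Q$ and this is trivial.

Otherwise let $\lambda=|N|$. Let $\langle N_\alpha:\alpha\leq\lambda\rangle$ be the $<^*$-least continuous elementary chain with $N_\lambda=N$ and $|N_\alpha|<\lambda$ for $\alpha<\lambda$. It belongs to $P\cap Q$. Put
\[
A_\alpha=P\cap N_\alpha,\qquad B_\alpha=Q\cap N_\alpha,\qquad C_\alpha=A_\alpha\cap B_\alpha.
\]
For $a\in P\cap N$, the least $\beta$ with $a\in N_\beta$ lies in $P$. Hence $A_\alpha$ is the union of the models $A_\beta$ with $\beta\in P$ and $\beta\leq\alpha$, so it is a model. Also $A_{\alpha+1}=A_\alpha$ unless $\alpha\in P$. The same applies to $B_\alpha$ and $C_\alpha$, with $Q$ and $P\cap Q$ in place of $P$.

We prove $A_\alpha\ind_{C_\alpha}B_\alpha$ by induction on $\alpha$. For $\alpha=0$ use the outer induction hypothesis. At limits use finite character and Lemma \ref{L:cont}. Consider $\alpha+1$. If $\alpha\in P\cap Q$, the outer induction hypothesis applies to $N_{\alpha+1}$. If $\alpha\notin P\cup Q$, nothing changes.

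By symmetry, the remaining case is $\alpha\in P\setminus Q$. Then $B_{\alpha+1}=B_\alpha$ and $C_{\alpha+1}=C_\alpha$. Since $N_\alpha\in P$, a formula over $A_{\alpha+1}$ with a solution in $N_\alpha$ has a solution in $A_\alpha$. So $B_\alpha\ind_{A_\alpha}A_{\alpha+1}$. As $B_\alpha\ind_{C_\alpha}A_\alpha$, transitivity gives $B_\alpha\ind_{C_\alpha}A_{\alpha+1}$.
\end{proof}

\begin{definition}\label{D:system}
Let $k\geq1$. A \emph{shift system of depth $k$} is a chain of models $M_0\prec\dots\prec M_{k+1}$ together with an elementary map $\sigma:M_k\to M_{k+1}$ such that
\begin{enumerate}
\item $\sigma$ is the identity on $M_0$, and $\sigma M_j\subseteq M_{j+1}$ for $j\leq k$;
\item $M_j\ind_{\sigma M_{j-1}}\sigma M_j$ for $1\leq j\leq k$.
\end{enumerate}
\end{definition}

The next proof uses the observation from \cite[Section 3]{HKS1} that overlap patterns of unbounded depth give bipartite graphs.

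\begin{proposition}\label{P:edge}
Let $G=(V,E)$ be an NSOP$_1$ graph. Assume that $\chi(G)>\beth_2(\aleph_0)$, or that $\chi(G)>2^{\aleph_0}$ and $|G|<\beth_\omega(\aleph_0)$. Then $\mathrm{Th}(G)$ has a shift system, of some depth $k$, with an element $x\in M_k$ adjacent to $\sigma x$.
\end{proposition}
\begin{proof}
Form $\mathfrak H$ with $M=G$. Let $x,y\in V$ have the same type in $\mathfrak H$, and let $n\geq1$. An \emph{$n$-chain} for $(x,y)$ is a sequence of terms $t_0,\dots,t_n$ such that all $t_i(x)$ lie in $V$, $t_0(x)\neq t_1(x)$, and
\[
t_i(y)=t_{i+1}(x)\qquad\text{for } i<n.
\]
Since $x$ and $y$ have the same type, $t_0(x),\dots,t_n(x)$ is then strictly monotone with respect to $<^*$.

\begin{claim}
There are adjacent $x,y$ with the same type in $\mathfrak H$ which, for some $k\geq 1$, have no $k$-chain.
\end{claim}
\begin{proof}
Call a complete type of $\mathfrak H$ \emph{deep} if it is the type of a pair $(x,y)$ as above with $n$-chains for all $n$. For deep $p$, let $E_p$ be the graph on $V$ joining $x$ and $y$ when $(x,y)$ or $(y,x)$ realizes $p$.

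We show that $E_p$ is bipartite. Let $x_0,\dots,x_\ell=x_0$ be a closed walk, and take a $2\ell$-chain. By induction on $j$, we have $t_\ell(x_0)=t_{m_j}(x_j)$, where $m_0=\ell$ and $m_{j+1}=m_j\pm1$. Strict monotonicity gives $m_\ell=m_0$, so $\ell$ is even.

Fix a proper $2$-coloring $c_p$ of each $E_p$. Assign to each vertex its type in $\mathfrak H$ and the sequence of all its $c_p$-colors. There are at most $\beth_2(\aleph_0)$ possible values. Under the first hypothesis two adjacent vertices get the same value, and they are as required.

Under the second hypothesis, choose $m\geq1$ with $|V|\leq\beth_m(\aleph_0)$. By Fact \ref{F:shift}, fix countable proper colorings of the graphs $\Sh_{m+1}$ on $(V,<^*)$ and on its reverse. Assign to $x$ its type, together with the color of $(t_0(x),\dots,t_m(x))$ for each tuple of terms for which this is a strictly monotone tuple from $V$. There are at most $2^{\aleph_0}$ possible values, and two vertices with the same value have no $(m+1)$-chain.
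\end{proof}

Let $P,Q\prec\mathfrak H$ be the Skolem hulls of $x$ and $y$, and let $\sigma:P\to Q$ be the isomorphism $t(x)\mapsto t(y)$. Define
\[
P_0=P,\qquad P_{i+1}=\sigma^{-1}(P_i\cap Q).
\]
These form a decreasing sequence of elementary substructures of $\mathfrak H$. The set $P_i$ consists of those $a$ for which $a,\sigma a,\dots,\sigma^ia$ all lie in $P$.

Put $M_j=P_{k-j}\cap V$ for $j\leq k$, and $M_{k+1}=G$. As there is no $k$-chain, $\sigma$ fixes $M_0$ pointwise. For $1\leq j\leq k$ we have $\sigma M_{j-1}=P_{k-j}\cap Q\cap V\subseteq M_j$. Proposition \ref{P:hulls}, applied to $P_{k-j}$ and $Q$, gives $M_j\ind_{\sigma M_{j-1}}\sigma M_k$. Finally, $x\in M_k$ and $\sigma x=y$.
\end{proof}

\section{An independence theorem over two bases}\label{S:two}
The aim of this section is Proposition \ref{P:two}, which amalgamates types over two models so that the result is independent over each of them. The closest earlier results are the lifting lemmas for Morley sequences in \cite[Section 6]{KR21}, and the versions of the independence theorem in \cite{KrR}, which give algebraic independence over a larger base.

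\begin{lemma}\label{L:seq}
If $M\prec N$ and $c\ind_M N$, then there is a sequence $J=\langle c_l:l<\omega\rangle$ in $\tp(c/N)$ which is independent over both $N$ and $M$, and satisfies $J\ind_M N$.
\end{lemma}
\begin{proof}
Using Fact \ref{F:kim}(6), choose $c_l\equiv_N c$ successively so that $c_{\leq l}\ind_M N$ and $c_l\ind_N c_{<l}$. Transitivity gives $c_l\ind_M c_{<l}$.
\end{proof}

\begin{lemma}\label{L:one}
Let $N'\equiv_M N''$ be enumerated models containing $M$. Assume that $a\ind_M b$, $N'\ind_M a$ and $N''\ind_M b$. Then there is $N$ such that
\[
N\equiv_{Ma}N',\qquad N\equiv_{Mb}N'',\qquad N\ind_M ab,\qquad a\ind_N b.
\]
\end{lemma}
\begin{proof}
Let $J=\langle a_l:l<\omega\rangle$ be given by Lemma \ref{L:seq} for $a$ and $N'$. Since $J$ is independent over $M$, repeated use of the independence theorem gives $b'\ind_M J$ with $a_lb'\equiv_M ab$ for all $l$. One more application gives $N^*\ind_M Jb'$ with $N^*\equiv_{MJ}N'$ and $N^*b'\equiv_M N''b$.

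Extract from $J$ an $N^*b'$-indiscernible sequence, and let $a'$ be its first term. Then $a'b'\equiv_M ab$ and $a'N^*\equiv_M aN'$. By Remark \ref{R:closed}, $a'b'\ind_M N^*$ and the new sequence is independent over $N^*$. Witnessing gives $b'\ind_{N^*}a'$. Now move $a'b'$ to $ab$ by an automorphism over $M$.
\end{proof}

\begin{proposition}\label{P:two}
Let $M\prec N_i\prec N$ for $i=0,1$, with $N_0\ind_M N_1$. Assume that $c_0\equiv_M c_1$ and $c_i\ind_M N_i$ for $i=0,1$. Then there is $c$ such that
\[
c\equiv_{N_i}c_i\quad\text{and}\quad c\ind_{N_i}N\qquad\text{for } i=0,1.
\]
\end{proposition}
\begin{proof}
Let $J_0=\langle d_l:l<\omega\rangle$ be given by Lemma \ref{L:seq} for $c_0$ and $N_0$. Choose $N^0$ with $d_0N^0\equiv_M c_1N_1$. For $l\geq1$, apply Lemma \ref{L:one} to $d_{<l}\ind_M d_l$ to obtain $N^l$ with
\[
N^l\equiv_{Md_{<l}}N^{l-1},\qquad d_lN^l\equiv_M c_1N_1,\qquad N^l\ind_M d_{\leq l},\qquad d_l\ind_{N^l}d_{<l}.
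\]
Realize the union of the types $\tp(N^l/Md_{\leq l})$, and move the realization to $N_1$ over $M$. This moves $J_0$ to a sequence $J_1\equiv_M J_0$ in $\tp(c_1/N_1)$ which is independent over $N_1$ and satisfies $J_1\ind_M N_1$.

By the independence theorem there is $J$ with $J\equiv_{N_i}J_i$ for $i=0,1$. Extract from $J$ an $N$-indiscernible sequence. For both values of $i$, its terms realize $\tp(c_i/N_i)$, and it is independent over $N_i$ by Remark \ref{R:closed}. By witnessing, its first term is as required.
\end{proof}

\section{Realizing directed graphs}\label{S:real}
Fix a shift system $(M_0,\dots,M_{k+1},\sigma)$. In this section digraphs are finite and acyclic. We view a path $\nu$ as a sequence of vertices, allow it to be empty, and write $|\nu|$ for its number of vertices. We write $w\leadsto v$ if there is a path from $w$ to $v$, so in particular $w\leadsto w$. A path \emph{avoids} $w$ if it has no vertex $v$ with $w\leadsto v$. The \emph{height} of a vertex is the maximal length of a path starting at it.

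\begin{definition}
A digraph is \emph{thin} if every path $\nu$ with $1\leq|\nu|\leq k+1$ is the only path, of any length, from its first vertex to its last vertex.
\end{definition}

\begin{definition}
A \emph{realization} of a digraph $D$ is a family of elementary maps $e_\nu:M_{|\nu|}\to\U$, indexed by the paths with $|\nu|\leq k+1$, such that $e_\emptyset$ is the identity and
\[
e_{\nu w}\restriction M_{|\nu|}=e_\nu,\qquad e_{u\nu}\circ\sigma\restriction M_{|\nu|}=e_\nu
\]
whenever the left-hand sides are defined.
\begin{enumerate}
\item The realization is \emph{free} if for every path $\nu w$ with $|\nu w|\leq k$,
\[
e_{\nu w}\ind_{e_\nu}\{e_\rho:\rho\text{ avoids }w\}.
\]
\item Given a linear order $<$ on $D$, the realization is \emph{$<$-independent} if for every such path,
\[
e_{\nu w}\ind_{e_\nu}\{e_{\nu w'}: \nu w'\text{ is a path, }w'<w,\text{ and }w',w\text{ have the same height}\}.
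\]
\end{enumerate}
\end{definition}

The paths $\nu w'$ in (2) avoid $w$. So a free realization is $<$-independent for every $<$. We will pass back and forth between the two notions.

\subsection{Adding a layer}

\begin{lemma}\label{L:layer}
Let $D$ be thin, and let $D^-$ be obtained by deleting its vertices of maximal height. If $D^-$ has a free realization, then $D$ has a $<$-independent realization for every linear order $<$ on $D$.
\end{lemma}
\begin{proof}
Let $(e_\nu)$ be a free realization of $D^-$. A deleted vertex has no incoming edges, so it can occur only at the start of a path. Fix a deleted vertex $u$. The paths $\nu$ with $|\nu|\leq k$ such that $u\nu$ is a path form a tree. List them in the lexicographic order induced by $<$, with each path preceding its extensions, as $\nu_0=\emptyset,\nu_1,\dots,\nu_r$. Write $\nu^-$ for $\nu$ without its last vertex.

\begin{claim}\label{C:avoid}
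For $1\leq i\leq r$ we have $e_{\nu_i}\ind_{e_{\nu_i^-}}e_{\nu_0}\dots e_{\nu_{i-1}}$.
\end{claim}
\begin{proof}
Let $w$ be the last vertex of $\nu_i$. Suppose that $w\leadsto v$ for a vertex $v$ of $\nu_{i'}$. Then $u\nu_i$ extends to a path from $u$ to $v$. By thinness, this path is an initial segment of $u\nu_{i'}$, so $i\leq i'$. Hence $\nu_0,\dots,\nu_{i-1}$ avoid $w$, and freeness applies.
\end{proof}

\begin{claim}\label{C:tree}
For each $i\leq r$ there are elementary maps $f_{\nu_l}:M_{|\nu_l|+1}\to\U$, $l\leq i$, such that
\begin{enumerate}
\item[(a)] $f_{\nu_l}\circ\sigma\restriction M_{|\nu_l|}=e_{\nu_l}$, and $f_{\nu_l}$ extends $f_{\nu_l^-}$ when $l\geq1$;
\item[(b)] $f_{\nu_l}\ind_{f_{\nu_l^-}}f_{\nu_0}\dots f_{\nu_{l-1}}$ for $1\leq l\leq i$;
\item[(c)] $f_\eta\ind_{e_\eta}e_{\nu_0}\dots e_{\nu_i}$ for every initial segment $\eta$ of $\nu_i$.
\end{enumerate}
\end{claim}
\begin{proof}
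For $i=0$ take the identity on $M_1$. Suppose that we have such maps for $i-1$, and put
\[
\nu=\nu_i,\quad \mu=\nu^-,\quad j=|\nu|,\quad c=(e_{\nu_0},\dots,e_{\nu_{i-1}}),\quad d=(f_{\nu_0},\dots,f_{\nu_{i-1}}).
\]
Extend $f_\mu$ to an elementary map $g$ on $M_{j+1}$, and let $g_1=g\circ\sigma\restriction M_j$. Both $g_1$ and $e_\nu$ extend $e_\mu$. Let $M$, $N_0$, $N_1$ and $N$ be the images of $e_\mu$, $f_\mu$, $g_1$ and $g$, respectively.

By Definition \ref{D:system}(2), $N_0\ind_M N_1$. Since $\mu$ is an initial segment of $\nu_{i-1}$, clause (c) gives $c\ind_M N_0$. Choose $c_1$ with $(c_1,g_1)\equiv(c,e_\nu)$. Then $c_1\equiv_M c$, and $c_1\ind_M N_1$ by Claim \ref{C:avoid}. Proposition \ref{P:two} now gives $c'$ with
\[
c'\equiv_{N_0}c,\qquad (c',g_1)\equiv(c,e_\nu),\qquad c'\ind_{N_0}N,\qquad c'\ind_{N_1}N.
\]
By symmetry and extension there is $d'$ with $c'd'\equiv_{N_0}cd$ and $N\ind_{N_0}c'd'$. The entry of $d'$ indexed by $\mu$ is still $f_\mu$, because $f_\mu$ enumerates $N_0$.

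Let $\tau$ be an automorphism taking $(c',g_1)$ to $(c,e_\nu)$. Replace $d$ by $\tau(d')$, and put $f_\nu=\tau\circ g$. Then (a) and (b) hold, and so does (c) for $\eta=\nu$.

We obtain (c) for the other initial segments by downward induction. Suppose that it holds for $\eta w$. Since $f_\eta\subseteq f_{\eta w}$, we have $f_\eta\ind_{e_{\eta w}}ce_\nu$. Applying $f_{\eta w}$ to Definition \ref{D:system}(2) gives $f_\eta\ind_{e_\eta}e_{\eta w}$. By transitivity, $f_\eta\ind_{e_\eta}ce_\nu$.
\end{proof}

Treat the deleted vertices $u$ in increasing order. For each one, take the maps of Claim \ref{C:tree} with $i=r$. By (c), $f_\emptyset\ind_{M_0}e_{\nu_0}\dots e_{\nu_r}$. By extension, we may move all the $f_{\nu_l}$ by an automorphism over $e_{\nu_0}\dots e_{\nu_r}$ so that $f_\emptyset$ is independent over $M_0$ from all the maps defined before $u$ was treated. Put $e_{u\nu_l}=f_{\nu_l}$.

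By (a), the result is a realization of $D$. It is $<$-independent. For paths in $D^-$ this follows from freeness, since heights in $D^-$ and $D$ agree. For the one-vertex path $u$ it was just arranged. For longer paths starting at $u$ it follows from (b).
\end{proof}

\subsection{Duplicating vertices}

\begin{lemma}\label{L:dup}
Suppose that every thin digraph with all heights at most $h$ has a $<$-independent realization for every $<$. Then every such digraph has a free realization.
\end{lemma}
\begin{proof}
Let $D$ be such a digraph and let $1\leq m<\omega$. Define a digraph $D[m]$ as follows. Its vertices are the pairs $(v,\xi)$ with $v\in D$ and $\xi:\{w:w\leadsto v\}\to m$. There is an edge $(u,\xi)\to(v,\zeta)$ when $u\to v$ and $\xi\subseteq\zeta$.

A path in $D[m]$ is determined by its projection to $D$ and its last vertex. So $D[m]$ is thin. The vertex $(v,\xi)$ has the same height as $v$. Fix an enumeration of $D$, and order $D[m]$ first by $v$ and then lexicographically by $\xi$. Take a $<$-independent realization of $D[m]$.

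Each $\xi\in m^D$ gives an embedding $v\mapsto(v,\xi\restriction\{w:w\leadsto v\})$ of $D$ in $D[m]$, and hence a realization $e^\xi$ of $D$. Write $\xi[w,l]$ for $\xi$ with its value at $w$ changed to $l$. Then:
\begin{enumerate}
\item[(i)] if $\rho$ avoids $w$, then $e_\rho^{\xi[w,l]}$ does not depend on $l$;
\item[(ii)] if $\nu w$ is a path and $|\nu w|\leq k$, then $\langle e_{\nu w}^{\xi[w,l]}:l<m\rangle$ is independent over $e_\nu^\xi$.
\end{enumerate}
These conditions pass to subproducts of $m^D$. They are expressed by a partial type, by Remark \ref{R:closed}, and so is being a realization.

Let $m$ tend to infinity. The finite product Ramsey theorem and compactness give realizations $e^\xi$ of $D$, for $\xi\in\omega^D$, which satisfy (i) and (ii) and have the following further property. For each $w$, the sequence $\langle e^{\mathbf 0[w,l]}:l<\omega\rangle$ is indiscernible, where $\mathbf 0$ is the zero function.

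By (i), the sequence $\langle e_{\nu w}^{\mathbf 0[w,l]}:l<\omega\rangle$ is then indiscernible over $\{e_\rho^{\mathbf 0}:\rho\text{ avoids }w\}$. This set includes $e_\nu^{\mathbf 0}$. By (ii) and witnessing, $e^{\mathbf 0}$ is free.
\end{proof}

\begin{theorem}\label{T:real}
Every thin digraph has a free realization.
\end{theorem}
\begin{proof}
This is trivial for the empty digraph. Proceed by induction on the maximal height, applying Lemma \ref{L:layer} and then Lemma \ref{L:dup}.
\end{proof}

\section{Conclusion: NSOP$_1$ graphs}\label{S:conclusion}

\begin{theorem}\label{T:main}
Let $G$ be an NSOP$_1$ graph with $\chi(G)>\beth_2(\aleph_0)$. Then there is $n$ such that every finite subgraph of $\Sh_n(\omega)$ embeds in $G$. If $|G|<\beth_\omega(\aleph_0)$, it suffices that $\chi(G)>2^{\aleph_0}$.
\end{theorem}
\begin{proof}
By Proposition \ref{P:edge}, fix a shift system of depth $k$ and $x\in M_k$ adjacent to $\sigma x$. For $m<\omega$, let $D_m$ be $\Sh_{k+1}(m)$, with each edge directed from $(a_0,\dots,a_k)$ to $(a_1,\dots,a_{k+1})$.

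The digraph $D_m$ is thin. Indeed, a path of length $j\leq k$ from $s$ to $t$ has $t(0)=s(j)$, while a longer path has $t(0)>s(k)$. So if $s$ and $t$ are joined by a path of length $j\leq k$, then every path between them has length $j$. Its vertices are the consecutive $(k+1)$-tuples in the sequence formed by $s$ and the last $j$ entries of $t$.

Let $(e_\nu)$ be a realization of $D_m$, given by Theorem \ref{T:real}. Paths with $k$ vertices correspond to increasing $2k$-tuples, that is, to vertices of $\Sh_{2k}(m)$. An edge of $\Sh_{2k}(m)$ corresponds to a path $\rho=\nu w=u\nu'$ with $k+1$ vertices, and its endpoints correspond to $\nu$ and $\nu'$. We have
\[
e_\nu(x)=e_\rho(x),\qquad e_{\nu'}(x)=e_\rho(\sigma x),
\]
and these are adjacent because $e_\rho$ is elementary. Thus $\nu\mapsto e_\nu(x)$ is a homomorphism $\Sh_{2k}(m)\to\U$.

By compactness there is a homomorphism $\Sh_{2k}(\omega)\to\U$. Fact \ref{F:hom} gives the conclusion for $\U$, which has the same finite subgraphs as $G$.
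\end{proof}

\begin{corollary}
A graph satisfying either hypothesis of Theorem \ref{T:main} has elementary extensions of arbitrarily large chromatic number.
\end{corollary}
\begin{proof}
By compactness, each $\Sh_n(\lambda)$ embeds in an elementary extension. This is a complete graph if $n=1$, and otherwise Fact \ref{F:shift} applies.
\end{proof}

\section{An NSOP$_5$ counterexample}\label{S:example}
Let $\K$ be the class of acyclic digraphs, of any cardinality, which have at most one path of each length from any vertex to any other. This class is axiomatized by universal sentences.

\subsection{Chromatic numbers}
The next lemma is a transfinite form of Zykov's construction \cite{Zyk}. It is known that the finite Zykov graphs have orientations with unique paths \cite{KT}. Such orientations of shift graphs are studied in \cite{Sad}.

\begin{lemma}\label{L:zykov}
The underlying graphs of members of $\K$ have arbitrarily large chromatic numbers. None of them contains all finite subgraphs of $\Sh_n(\omega)$, for any $n$.
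\end{lemma}
\begin{proof}
Let $\kappa$ be infinite and put $\mu=2^\kappa$. The vertices of our digraph are the pairs $(t,\alpha)$, where $t$ is a sequence of ordinals below $\kappa$ of length less than $\kappa^+$, and $\alpha<\mu$. There are $\mu$ vertices. Let $[t]$ be the set of vertices whose first coordinate extends or equals $t$.

For each $t$, list $\prod_{i<\kappa}[t^\frown i]$ as $\langle z_{t,\alpha}:\alpha<\mu\rangle$. Draw an edge from $(t,\alpha)$ to each $z_{t,\alpha}(i)$. First coordinates strictly increase along a path, so the last vertex of a path determines each of its steps. Hence this digraph is in $\K$.

Let $c$ be any function from the vertices to $\kappa$. There is $t$ such that $c$ takes the same set of values on $[s]$ for all $s\supseteq t$. Otherwise, taking unions at limits, we would get a strictly decreasing $\kappa^+$-sequence of subsets of $\kappa$. So there is $\alpha$ such that $c(z_{t,\alpha}(i))=i$ for every color $i$ occurring in $[t]$. Then $(t,\alpha)$ has a neighbor of its own color. Thus the chromatic number exceeds $\kappa$.

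Now suppose that a member of $\K$ contains all finite subgraphs of $\Sh_n(\omega)$. By Ramsey's theorem it contains a copy of $\Sh_n(2n+2)$ whose edges are all directed forwards or all directed backwards. Take two increasing $(2n+1)$-tuples which differ only in the middle entry. Their consecutive $n$-tuples form two distinct paths with the same ends and the same length, a contradiction.
\end{proof}

\subsection{A generic theory}
Let $\Lambda^+_{ij}(u,v)$ say that there are paths of lengths $i$ and $j$ from $u$ and $v$, respectively, to a common vertex. Define $\Lambda^-_{ij}$ in the same way with all edges reversed. In particular, $\Lambda^+_{i0}(u,v)$ says that there is a path of length $i$ from $u$ to $v$, and $\Lambda^+_{00}$ is equality.

An induced subdigraph $X$ of $Y\in\K$ is \emph{strong}, written $X\leq Y$, if
\begin{itemize}
\item every path of $Y$ with both ends in $X$ lies in $X$, and
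\item each $\Lambda^\pm_{ij}$ has the same meaning in $X$ and in $Y$, for pairs from $X$.
\end{itemize}
This relation is transitive, and the members of a $\leq$-chain are strong in its union. Elementary substructures are strong.

\begin{lemma}\label{L:glue}
Let $X\leq Y\in\K$ and $X'\in\K$. Let $H\subseteq Y\setminus X$ and $H_0\subseteq X$, and let $\ell\geq\max(1,|H|)$ be a cardinal. Suppose that $H_0$ is identified with a subset of $X'$, so that for $i,j\leq\ell$ the relations $\Lambda^\pm_{ij}$ of $X$ and of $X'$ agree on $H_0$. Let $Y'$ be the disjoint union of $X'$ and $H$, with the edges of $X'$ and the edges of $Y$ within $H\cup H_0$. Then:
\begin{enumerate}
\item $Y'\in\K$ and $X'\leq Y'$;
\item if $u,v\in H\cup H_0$, $i,j\leq\ell$, and $\Lambda^\pm_{ij}(u,v)$ holds in $Y'$, then it holds in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
A directed walk in $Y'$ cannot leave $X'$ and return, since this would give a walk in $Y$ which leaves $X$ and returns. So $Y'$ is acyclic, and each path meets $X'$ in an interval.

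Suppose that two paths starting in $X'$ end at a common vertex of $H$. Their last vertices in $X'$ belong to $H_0$, and the remaining segments have lengths $i,j\leq\ell$. These two vertices satisfy $\Lambda^+_{ij}$ in $Y$, hence in $X$, and hence in $X'$. So the two segments can be replaced by segments in $X'$ with the same lengths and a common end. The dual statement holds as well. Thus the relations $\Lambda^\pm_{ij}$ of $X'$ and $Y'$ agree on $X'$.

Let $\pi,\pi'$ be paths in $Y'$ from $u$ to $v$ of the same length. First suppose that one of them, say $\pi$, lies in $H$. Then their length is at most $\ell$. If $\pi'$ met $X'$, we could replace its segment in $X'$ by one in $X$, contradicting $Y\in\K$. So both lie in $H$, and $\pi=\pi'$.

Now suppose that both meet $X'$. Replace their initial and final segments by segments in $X'$, as above. Since $X'\in\K$, we get the same path $\pi^*$ from both. Suppose that $u\in H$, and that $\pi,\pi'$ enter $X'$ at $z,z'$ after $i\leq i'$ steps, respectively. Then $\pi^*$ contains a path of length $i'-i\leq\ell$ from $z$ to $z'$, so $X$ has such a path too. Appending it to the first $i$ steps of $\pi$ gives a path in $Y$, which must equal the first $i'$ steps of $\pi'$. Hence $i=i'$, and the initial segments of $\pi$ and $\pi'$ coincide. Dually, so do the final segments. Both middle segments agree with $\pi^*$, so $\pi=\pi'$. This proves (1).

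For (2), consider two paths witnessing the relation in $Y'$. If their common vertex is in $H$, replace each segment lying in $X'$ by a segment of the same length in $X$. If it is in $X'$, replace the two segments in $X'$ together, using the appropriate relation $\Lambda^\pm_{i'j'}$ on $H_0$.
\end{proof}

Taking $H=Y\setminus X$ and $H_0=X$, we get amalgamation. If $X\leq Y_1,Y_2$, then the union of $Y_1$ and $Y_2$ over $X$, with no further edges, belongs to $\K$, and both $Y_i$ are strong in it. We call it the \emph{free amalgam}.

Call $Z\in\K$ \emph{rich} if, whenever $X\leq Z$ and $X\leq Y\in\K$ with $Y$ countable, $Y$ embeds over $X$ onto a strong subdigraph of $Z$. The usual chain construction gives a rich $Z^*$. Let $T^*=\mathrm{Th}(Z^*)$. By compactness, every member of $\K$ embeds in a model of $T^*$. By back-and-forth, any isomorphism between countable strong subdigraphs of a rich digraph is elementary.

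\begin{lemma}\label{L:rich}
Every $\aleph_1$-saturated model $Z$ of $T^*$ is rich.
\end{lemma}
\begin{proof}
Let $X\leq Z$ and $X\leq Y$, with $Y$ countable. It suffices to realize in $Z$, over $X$, all the formulas $\Lambda^\pm_{ij}$ and $\neg\Lambda^\pm_{ij}$ true in $Y$. The resulting copy of $Y$ is strong, by the uniqueness of paths of each length.

Let $\psi$ be a finite conjunction of these formulas. Choose finite $H\subseteq Y\setminus X$ and $H_0\subseteq X$ containing the elements mentioned in $\psi$, together with paths witnessing its positive conjuncts. Let $\ell\geq\max(1,|H|)$ be a finite bound on the indices in $\psi$. Let $\vartheta(\bar z)$ describe the relations $\Lambda^\pm_{ij}$ on $H_0$ for $i,j\leq\ell$.

Any realization of $\vartheta$ in $Z^*$ lies in a countable $X'\leq Z^*$. By Lemma \ref{L:glue}, $X'$ has a countable strong extension in which $\psi$ is satisfied. By richness,
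\[
Z^*\models\forall\bar z\,\bigl(\vartheta(\bar z)\to\exists\bar y\,\psi(\bar y,\bar z)\bigr).
\]
The same sentence holds in $Z$, and $H_0$ satisfies $\vartheta$ there because $X\leq Z$. Saturation completes the proof.
\end{proof}

\begin{proposition}\label{P:nsop5}
The theory $T^*$ is NSOP$_5$.
\end{proposition}
\begin{proof}
Suppose that $\varphi(a_i,a_j)$ holds for $i<j<\omega$. We may assume that the sequence is indiscernible in an $\aleph_1$-saturated model of a countable Skolemization of $T^*$. Let $Z$ be the underlying digraph, which is rich by Lemma \ref{L:rich}.

Let $A_0$, $A_1$ and $W$ be the Skolem hulls of $a_0$, $a_1$ and $a_0a_1$, and let $C=A_0\cap A_1$. All four are strong in $Z$. Let $s:A_0\to A_1$ be the isomorphism $t(a_0)\mapsto t(a_1)$. If $t(a_0)=t'(a_1)$, then $t(a_0)=t'(a_2)=t(a_1)$. So $C$ is exactly the set of fixed points of $s$.

Take copies $W^i$ of $W$, for $i\in\mathbb Z$. Using $s$, identify the copy of $A_1$ in $W^{i-1}$ with the copy of $A_0$ in $W^i$, and call this set $A^i$. All copies of $C$ become identified. The resulting digraph $\widetilde Y$ is a union of iterated free amalgams. So $\widetilde Y\in\K$, and $C$, $A^i$ and $W^i$ are strong in it.

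\begin{claim}
A path in $\widetilde Y$ meets at most two of the sets $A^i\setminus C$.
\end{claim}
\begin{proof}
A path meets $C$, and each $A^i$, in an interval. If it meets $C$, then the intervals for the $A^i$ all contain the interval for $C$ and are otherwise disjoint. So at most two of them are larger than that interval.

Suppose that the path misses $C$ and meets three of the sets. Each $A^i$ separates the copies of $W$ before it from those after it. So the path visits three consecutive sets $A^{i-1},A^i,A^{i+1}$, in this order or in the reverse order. The two cases are symmetric, so consider the first. The two connecting segments lie in $W^{i-1}$ and $W^i$.

By indiscernibility there are terms $t,t',t''$ with $t'(a_0)\notin C$, and numbers $m,m'$, with the following property. For all $p<q$, the digraph $Z$ has a path of length $m$ from $t(a_p)$ to $t'(a_q)$, and one of length $m'$ from $t'(a_p)$ to $t''(a_q)$. We get paths of length $m+m'$ from $t(a_0)$ to $t''(a_3)$ which reach $t'(a_1)$ and $t'(a_2)$, respectively, after $m$ steps. Hence $t'(a_1)=t'(a_2)$, so $t'(a_0)\in C$, a contradiction.
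\end{proof}

Let $Y$ be the quotient of $\widetilde Y$ which identifies $W^i$ with $W^{i+5}$ for all $i$. Directed walks in $Y$ lift to $\widetilde Y$. By the claim, any two directed walks in $Y$ together miss one of the five sets $A^m\setminus C$. After deleting that set, $Y$ becomes isomorphic, via the quotient map, to the subdigraph of $\widetilde Y$ induced on
\[
(W^m\cup\dots\cup W^{m+4})\setminus\bigl((A^m\cup A^{m+5})\setminus C\bigr).
\]
So any two directed walks lift simultaneously. Equal vertices get equal lifts, and the vertices lying in a given copy of $W$ lift to a single copy of $W$.

Membership in $\K$ and the definition of $\leq$ involve at most two walks at a time. It follows that $Y\in\K$, and that each $W^i$ maps isomorphically onto a strong subdigraph of $Y$.

Embed $Y$ strongly in $Z$. The five resulting embeddings of $W$ are elementary, since they are isomorphisms between countable strong subdigraphs of $Z$. The five copies of $a_0$ therefore form a $\varphi$-cycle.
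\end{proof}

\begin{theorem}\label{T:example}
There is a complete NSOP$_5$ theory of graphs which has models of arbitrarily large chromatic number, and such that for no $n$ do its models contain all finite subgraphs of $\Sh_n(\omega)$.
\end{theorem}
\begin{proof}
Take the theory of the underlying graph of $Z^*$. It is a reduct of $T^*$, so it is NSOP$_5$ by Proposition \ref{P:nsop5}. Every member of $\K$ embeds in a model of $T^*$, and all models of the reduct have the same finite subgraphs as $Z^*\in\K$. Now apply Lemma \ref{L:zykov}.
\end{proof}

\end{document}
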